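\documentclass[11pt,letterpaper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\gam}{\mathsf{Ga}}
\allowdisplaybreaks

\title{Sharp Concentration of Empirical Probabilities\\ in Relative Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the log-likelihood ratio statistic of a multinomial sample of size $n$ on $k$ categories. We determine its worst-case moment generating function up to a universal constant factor, for every $k$, $n$ and $\lambda\in(0,1)$. We also bound this function by $\{e^{\lambda}/(1-\lambda)\}^{(k-1)/2}$, which proves a conjecture of Agrawal, and by $(1-\lambda)^{-\alpha k}$, where $\alpha=0.580\ldots$ is the best possible constant. We then determine, again up to a universal constant factor, the largest tail probability over all sample sizes and probability vectors, for every $k$ and every threshold. As an illustration, we shorten a confidence interval for the proportion of unseen butterflies.
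\end{abstract}

\section{Introduction}
Let $X=(X_1,\dots,X_k)\sim\mathsf{Mult}(n;p)$ with $k\ge2$, and let $\hat p=X/n$. The log-likelihood ratio statistic and its moment generating function (MGF) are
\[
T:=n\D(\hat p\|p)=\sum_{i=1}^k X_i\log\frac{X_i}{np_i},\qquad \varphi_{k,n}(\lambda,p):=\E e^{\lambda T}.
\]
For fixed $p$ with positive entries, Wilks' theorem says that $T$ converges in law to $\gam((k-1)/2,1)$, whose MGF is $(1-\lambda)^{-(k-1)/2}$. Finite-sample tests and confidence regions call for bounds that hold for all $p$ at once.

The method of types \cite{csiszar} gives $\P(T>t)\le\binom{n+k-1}{k-1}e^{-t}$, and Mardia et al.\ \cite{mardia} lowered the combinatorial factor to roughly its square root. Agrawal \cite{agrawal} proved $\varphi_{k,n}\le(1-\lambda)^{-(k-1)}$. Guo and Richardson \cite{guo} refined this to
\begin{equation}\label{eq:G}
\varphi_{k,n}(\lambda,p)\le G_{k,n}(\lambda):=\sum_{m=0}^n\frac{n!}{n^m(n-m)!}\binom{m+k-2}{k-2}\lambda^m,\qquad 0\le\lambda\le1.
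\end{equation}
This is an equality at $\lambda=1$ when all $p_i>0$. As $n\to\infty$, however, $G_{k,n}$ increases to Agrawal's bound, which is the square of the limiting MGF. Agrawal conjectured that $\varphi_{2,n}\le 2/\sqrt{1-\lambda}-1$. Later work \cite{bhatt,agrawal2} treats $T-\E T$, at the price of a smaller exponential rate. To our knowledge, \eqref{eq:G} has remained the best uniform bound on the MGF.

We prove Agrawal's conjecture in a stronger form (Theorem~\ref{thm:closed}), find the order of $\sup_p\varphi_{k,n}(\lambda,p)$ (Theorem~\ref{thm:mgf}), identify the optimal gamma shape (Theorem~\ref{thm:shape}), and find the order of $\sup_{n,p}\P(T>t)$ (Theorem~\ref{thm:tail}). In a related direction, Chardon et al.\ \cite{chardon} determine worst-case quantiles of the likelihood ratio in logistic regression up to constant factors.

Throughout, $\eps:=1-\lambda$. The positive constants $c,C$, and those implied by $\lesssim$, $\gtrsim$ and $\asymp$, are universal. In proving upper bounds we may assume all $p_i>0$, by lower semicontinuity. Like \cite{mardia,agrawal}, we use the \emph{chain rule}: if a group of cells is merged, then $T=T'+T''$, where $T'$ is the statistic of the merged table and, given that table, $T''$ is the statistic of a multinomial sample on the group.

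\section{Bounding the moment generating function}

\subsection{A closed-form bound}
\begin{theorem}\label{thm:closed}
For all $k\ge2$, $n\ge1$, $p$ and $\lambda\in[0,1)$,
\[
\varphi_{k,n}(\lambda,p)\le\left(\frac{e^{\lambda}}{1-\lambda}\right)^{(k-1)/2}.
\]
\end{theorem}
Comparing Taylor coefficients shows $e^{\lambda/2}\le2-\sqrt{1-\lambda}$, so Agrawal's conjecture follows. The proof compares sample sizes $n$ and $n-1$. Its weights come from the prediction rules of Laplace and of Krichevsky and Trofimov \cite{kt}, the latter adjusted at the boundary in the spirit of \cite{braess}.

\begin{proof}
By the chain rule and induction on $k$, it suffices to take $k=2$. Fix $p$ and write $\varphi_n=\sum_{x_1+x_2=n}W_n(x)$, where $W_n(x)=\binom n{x_1}\prod_ip_i^{\eps x_i}(x_i/n)^{\lambda x_i}$. We claim that
\begin{equation}\label{eq:ode}
\eps\,\partial_\lambda\log\varphi_n\le n\log(\varphi_{n-1}/\varphi_n)+\eps+\lambda/2,\qquad n\ge2.
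\end{equation}
Granting this, let $u_n=\log(\varphi_ne^{-\lambda/2}\sqrt\eps)$, which vanishes at $\lambda=0$. We have $u_1\le0$ because $\varphi_1\le2^\lambda$. If $u_{n-1}\le0$, then \eqref{eq:ode} gives $\eps u_n'\le-nu_n$. Hence $\eps^{-n}u_n$ is non-increasing in $\lambda$, and $u_n\le0$.

To prove \eqref{eq:ode}, put
\[
\chi(j)=j+j(j-1)\log(1-1/j)=\sum_{l\ge1}\frac{j^{1-l}}{l(l+1)},\qquad j\ge1.
\]
With $e_i$ the $i$th unit vector, for $x_i\ge1$ we have
\[
\zeta_i(x):=\log\frac{W_{n-1}(x-e_i)}{W_n(x)}=\eps\log\frac{x_i}{np_i}+\lambda\left(\frac{\chi(x_i)}{x_i}-\frac{\chi(n)}n\right).
\]
Let $r_0(j)=j/(n+1)$. Let $r_1(j)=(j-\frac12)/n$ for $1<j<n$, with $r_1(1)=1/(2n+1)$ and $r_1(n)=2n/(2n+1)$. Both satisfy $r_i(j)+r_i(n+1-j)=1$, so $r=r_0^\eps r_1^\lambda$ satisfies $r(j)+r(n+1-j)\le1$. Let $\tilde\E$ denote expectation under $W_n/\varphi_n$, and let sums run over the $i$ with $X_i\ge1$. Then
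\[
\frac{\varphi_{n-1}}{\varphi_n}\ge\tilde\E\sum_ir(X_i)e^{\zeta_i(X)}=\tilde\E\sum_i\frac{X_i}n\cdot\frac{n\,r(X_i)}{X_i}e^{\zeta_i(X)}.
\]
Jensen's inequality gives $n\log(\varphi_{n-1}/\varphi_n)\ge\eps\tilde\E T-\eps n\log(1+1/n)-\lambda\tilde\E B(X)$, where
\[
B(x)=\chi(n)+\sum_{i:\,x_i\ge1}b(x_i),\qquad b(j)=j\log\frac j{n\,r_1(j)}-\chi(j).
\]
Since $\tilde\E T=\partial_\lambda\log\varphi_n$, it remains to show $B\le1/2$. For $1<j<n$,
\[
b(j)=-\sum_{l\ge2}\frac{j^{1-l}}l\left(\frac1{l+1}-\frac1{2^l}\right)\le0.
\]
If $x_1,x_2\ge2$, then $x_1^{1-l}+x_2^{1-l}\ge2^ln^{1-l}$ yields
\[
B\le\frac12+\sum_{l\ge2}\frac{n^{1-l}(l+2-2^l)}{l(l+1)}\le\frac12.
\]
If $\min x_i=0$, then $B=n\log(1+\frac1{2n})\le\frac12$. If $\min x_i=1$ and $n\ge3$, then $B\le\chi(3)+\log(7/3)-1<0.42$. Finally, $x=(1,1)$ gives $B=2\log(5/4)<0.45$.
\end{proof}

\subsection{A tilted Poisson family}
Let $d(y,\mu)=y\log(y/\mu)-y+\mu$ and $s(y)=y^ye^{-y}/\Gamma(y+1)$. If $N_\mu$ is Poisson with mean $\mu$, then $\P(N_\mu=j)=s(j)e^{-d(j,\mu)}$. Stirling's bounds give $(e\sqrt j)^{-1}\le s(j)\le(2\pi j)^{-1/2}$ for $j\ge1$.

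\begin{definition}
For $\lambda\in[0,1)$, let $w_j(\mu)=s(j)e^{-\eps d(j,\mu)}$ and
\[
\psi(\lambda,\mu):=\sum_{j\ge0}w_j(\mu)=\E e^{\lambda d(N_\mu,\mu)},\qquad\Psi(\lambda):=\sup_{\mu>0}\psi(\lambda,\mu).
\]
Let $Y_\mu$ have law $w_j(\mu)/\psi(\lambda,\mu)$, and let $M(\mu)=\E Y_\mu$.
\end{definition}

From $d(j,\mu e^\theta)=d(j,\mu)-\theta j+\mu(e^\theta-1)$ we get
\begin{equation}\label{eq:tilt}
\E e^{\theta\eps Y_\mu}=\frac{\psi(\lambda,\mu e^\theta)}{\psi(\lambda,\mu)}\exp\{\eps\mu(e^\theta-1)\}.
\end{equation}
In particular, $\mu\,\partial_\mu\log\psi=\eps(M-\mu)$ and $\mu M'=\eps\Var Y_\mu$. The function $M$ increases from $0$ to $\infty$.

Since $T=\sum_id(X_i,np_i)$, taking $p_i=\mu/n$ for $i<k$ and applying Fatou's lemma gives
\begin{equation}\label{eq:fatou}
\sup_{n,p}\varphi_{k,n}(\lambda,p)\ge\Psi(\lambda)^{k-1}.
\end{equation}
The next two lemmas are proved in the Appendix.

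\begin{lemma}\label{lem:shape}
For $\lambda\in(0,1)$ there is $\mu_\lambda>0$, continuous in $\lambda$, such that $\psi(\lambda,\cdot)$ is increasing and concave on $[0,\mu_\lambda]$ and decreases to $\eps^{-1/2}$ on $[\mu_\lambda,\infty)$.
\end{lemma}
Thus $M(\mu_\lambda)=\mu_\lambda$. Together with \eqref{eq:fatou} and Theorem~\ref{thm:closed}, the lemma gives
\begin{equation}\label{eq:Psi}
\eps^{-1/2}\le\Psi(\lambda)\le e^{\lambda/2}\eps^{-1/2}.
\end{equation}

\begin{lemma}\label{lem:est}
There is a universal $\eta\in(0,1)$ such that the following hold for $\lambda\in(0,1)$.
\begin{enumerate}
\item[(i)] If $\eps\mu\le\eta$, then $\psi(\lambda,\mu)\le e^{-\lambda/10}\eps^{-1/2}$. In particular, $\eps\mu_\lambda>\eta$.
\item[(ii)] For every $\mu>0$, $\Var Y_\mu\le\min\{M+3M^2,\ CM/\eps\}$.
\end{enumerate}
\end{lemma}

Now fix $\nu>0$ and put $\mu_i=\nu p_i$. Let $Y_i\sim Y_{\mu_i}$ be independent, $S=\sum_iY_i$ and $q(m)=\P(S=m)$. For a count vector $x$ with sum $|x|=n$, we have $\P(X=x)=e^{-T(x)}\prod_is(x_i)/s(n)$ and $\sum_id(x_i,\mu_i)=T(x)+d(n,\nu)$. This gives the Poissonization identity
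\begin{equation}\label{eq:pois}
\varphi_{k,n}(\lambda,p)=\frac{q(n)}{s(n)}\,e^{\eps d(n,\nu)}\prod_{i=1}^k\psi(\lambda,\mu_i).
\end{equation}
We control $q(n)$ by a quantitative version of the theorem of Davenport and P\'olya \cite{dp} that binomial convolution preserves log-convexity. Let
\[
\gamma(m):=\frac1m-\frac\lambda{m+k}=\frac\eps m+\frac{\lambda k}{m(m+k)}.
\]
Note that $\gamma$ decreases, $m^2\gamma(m)$ increases, and $m^2\gamma(m)\ge2/3$ for $m\ge1$.

\begin{lemma}\label{lem:convex}
For integers $1\le h<m$,
\begin{equation}\label{eq:semi}
q(m)^2\le q(m-h)\,q(m+h)\exp\{h^2\gamma(m-h)\}.
\end{equation}
Moreover, $q(m)\le\min\{s(m),\ 2.5\sqrt{\gamma(m)}\}$ for all $m\ge1$.
\end{lemma}
\begin{proof}
Let
\[
g_i(j)=\frac{(j+1)w_{j+1}(\mu_i)}{w_j(\mu_i)}=e^{-\lambda}\mu_i^\eps\left\{\frac{(j+1)^{j+1}}{j^j}\right\}^\lambda.
\]
Then $g_i(j+1)/g_i(j)=e^{\lambda\Delta_j}$, where
\begin{equation}\label{eq:Delta}
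\Delta_j=\int_{-1}^1\frac{1-|u|}{j+1+u}\dd u\ge\frac1{j+1}.
\end{equation}
Let $\pi$ be the joint law of the $Y_i$ and $g(x)=\sum_ig_i(x_i)$. From $(x_i+1)\pi(x+e_i)=g_i(x_i)\pi(x)$ we obtain
\[
m\,q(m)=\sum_{|x|=m-1}\pi(x)g(x),\qquad m(m+1)\,q(m+1)=\sum_{|x|=m-1}\pi(x)\sum_ig_i(x_i)g(x+e_i).
\]
By \eqref{eq:Delta} and Cauchy--Schwarz, the inner sum is at least
\[
g(x)^2+\lambda\sum_i\frac{g_i(x_i)^2}{x_i+1}\ge g(x)^2\left(1+\frac\lambda{m-1+k}\right).
\]
A second application of Cauchy--Schwarz, now over $x$, gives
\begin{equation}\label{eq:step}
\frac{q(m-1)q(m+1)}{q(m)^2}\ge\frac m{m+1}\left(1+\frac\lambda{m-1+k}\right)\ge e^{-\gamma(m)}.
\end{equation}
Taking logarithms at $m+i$ and summing over $|i|<h$ with weights $h-|i|$ proves \eqref{eq:semi}.

By \eqref{eq:step}, $j!\,q(j)$ is log-convex. So for some $\theta>0$ we have $j!\,q(j)\ge m!\,q(m)\theta^{j-m}$ for all $j$. Dividing by $j!$ and summing gives $1\ge m!\,q(m)e^\theta\theta^{-m}\ge q(m)/s(m)$.

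Finally, let $\sigma=\gamma(m)^{-1/2}$ and $1\le h\le0.4\sigma$. Then $h<m/2$, so \eqref{eq:semi} gives $q(m-h)+q(m+h)\ge2e^{-0.32}q(m)\ge q(m)$. Summing over $h$ yields $1\ge0.4\sigma q(m)$.
\end{proof}

\subsection{The exact order}
For $\lambda\in(0,1)$, define $\delta:=n\gamma(n)=1-\lambda n/(n+k)$ and
\[
H_{k,n}(\lambda):=\begin{cases}\min_{\mu>0}e^{\eps d(n,k\mu)}\psi(\lambda,\mu)^k,&n<k\mu_\lambda,\\ \Psi(\lambda)^k,&n\ge k\mu_\lambda.\end{cases}
\]
The logarithm of the function being minimized has derivative $\eps(kM(\mu)-n)$ in $\log\mu$. The problem is therefore convex, and its solution $\bar\mu<\mu_\lambda$ satisfies $M(\bar\mu)=n/k$. Taking $\mu=n/k$ shows that $H_{k,n}\le\Psi^k$ in both cases.

\begin{theorem}\label{thm:mgf}
For all $k\ge2$, $n\ge1$ and $\lambda\in(0,1)$,
\[
c\sqrt\delta\,H_{k,n}(\lambda)\ \le\ \sup_p\varphi_{k,n}(\lambda,p)\ \le\ \min\{1,7\sqrt\delta\}\,H_{k,n}(\lambda).
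\]
\end{theorem}
\begin{proof}
\emph{Upper bound.} By Lemma~\ref{lem:shape}, $\psi(\lambda,\min\{\mu,\mu_\lambda\})$ is a concave majorant of $\psi(\lambda,\mu)$. Hence $\prod_i\psi(\lambda,\nu p_i)\le\psi(\lambda,\min\{\nu/k,\mu_\lambda\})^k$. Use \eqref{eq:pois} with $\nu=k\bar\mu$ if $n<k\mu_\lambda$, and with $\nu=n$ otherwise. Lemma~\ref{lem:convex} gives $q(n)/s(n)\le\min\{1,2.5e\sqrt\delta\}$.

\emph{Lower bound.} We choose the $\mu_i$ so that $\E S=n$. If $n<k\mu_\lambda$, take every $\mu_i=\bar\mu$. Otherwise take $\mu_i=\mu_\lambda$ for $i<k$, and $\mu_k\ge\mu_\lambda$ with $M(\mu_k)=n-(k-1)\mu_\lambda$. Put $\nu=\sum_i\mu_i$ and $p_i=\mu_i/\nu$. By Lemma~\ref{lem:shape}, \eqref{eq:Psi} and \eqref{eq:pois},
\[
\varphi_{k,n}(\lambda,p)\ge e^{-1/2}H_{k,n}(\lambda)\,q(n)/s(n).
\]
It thus suffices to show $q(n)\gtrsim1/\sigma$, where $\sigma^2=n/\delta\le3n^2/2$.

We apply Lemma~\ref{lem:est}. In the first case, $\Var S\le\min\{n+3n^2/k,\,Cn/\eps\}$. In the second, $\Var S\le Cn/\eps$ and $k/n\le\eps/\eta$. As $\delta\le\eps+k/(n+k)$, both cases give $\Var S\lesssim\sigma^2$.

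Cantelli's inequality now gives $\P(S>2n/3)\ge c$. By Chebyshev's inequality, there is an integer $m>2n/3$ with $|m-n|\lesssim\sigma$ and $q(m)\gtrsim1/\sigma$. If $m\ne n$, let $m'=2m-n>n/3$. Since $\gamma(n/3)\le9/\sigma^2$, Lemma~\ref{lem:convex} gives $q(m)^2\lesssim q(n)q(m')$ and $q(m')\lesssim1/\sigma$. Hence $q(n)\gtrsim1/\sigma$.
\end{proof}

\subsection{The optimal gamma shape}
Let $h(\mu)=\E d(N_\mu,\mu)$ and $\alpha:=\sup_\mu h(\mu)$. The Appendix shows $0.580<\alpha<0.581$.

\begin{theorem}\label{thm:shape}
For all $k,n,p$ and $\lambda\in[0,1)$,
\[
\varphi_{k,n}(\lambda,p)\le\Psi(\lambda)^k\le(1-\lambda)^{-\alpha k}.
\]
The bound $\varphi_{k,n}\le(1-\lambda)^{-\beta k}$ fails for every constant $\beta<\alpha$.
\end{theorem}
\begin{proof}
The first inequality follows from Theorem~\ref{thm:mgf}. For the second, note that
\[
d(z,m)=\int_0^\infty\{e^{-uz}-e^{-um}+u(z-m)e^{-um}\}u^{-2}\dd u,
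\]
as one checks by differentiating twice in $z$. So every $Z\ge0$ with mean $m$ satisfies
\begin{equation}\label{eq:ent}
\E d(Z,m)=\int_0^\infty\frac{\E e^{-uZ}-e^{-um}}{u^2}\dd u.
\end{equation}
Take $Z=\eps Y_{\mu_\lambda}$, which has mean $m=\eps\mu_\lambda$. Because $\mu_\lambda$ maximizes $\psi$, \eqref{eq:tilt} gives $\E e^{-uZ}\le\E e^{-uN_m}$. Hence $\E d(Z,m)\le h(m)\le\alpha$.

The function $\log\Psi$ is convex, and $\log\psi(\cdot,\mu_\lambda)$ touches it from below at $\lambda$. For almost every $\lambda$ we therefore have $\eps(\log\Psi)'=\E d(Z,m)\le\alpha$. Integrating from $\Psi(0+)=1$ gives $\Psi\le\eps^{-\alpha}$.

If $\beta$ is admissible, then \eqref{eq:fatou} with $k\to\infty$ gives $\psi(\lambda,\mu)\le\eps^{-\beta}$. Differentiating at $\lambda=0$ gives $h(\mu)\le\beta$ for all $\mu$.
\end{proof}

\section{Tail bounds}
\subsection{Chernoff bounds}
Optimizing Markov's inequality over $\lambda$ in Theorems~\ref{thm:closed} and~\ref{thm:shape} gives closed forms.

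\begin{corollary}\label{cor:chernoff}
For all $k,n,p$,
\begin{align*}
\P(T>t)&\le e^{k-1-t}\left(\frac{2t}{k-1}-1\right)^{(k-1)/2},&&t\ge k-1,\\
\P(T>t)&\le e^{\alpha k-t}\left(\frac t{\alpha k}\right)^{\alpha k},&&t\ge\alpha k.
\end{align*}
The second bound remains valid when $\alpha$ is replaced by a larger number.
\end{corollary}
For a given $n$, Theorem~\ref{thm:mgf} yields a Chernoff bound that no uniform MGF bound can improve by more than a constant factor.

\subsection{The exact order}
Chernoff's method itself loses a factor of Bahadur--Rao type \cite{br}. The next theorem removes that loss.

\begin{theorem}\label{thm:tail}
Uniformly in $k\ge2$ and $t\ge0$,
\[
\sup_{n,p}\P(T>t)\asymp\begin{cases}e^{-t},&k=2,\\[2pt] \sqrt{\log(2+t)}\;e^{-t},&k=3,\\[4pt] \displaystyle\inf_{0\le\lambda<1}\frac{e^{-\lambda t}\,\Psi(\lambda)^{k-3}}{1+\lambda\sqrt k},&k\ge4.\end{cases}
\]
\end{theorem}
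The case $k=2$ is classical; see \cite[Example~1]{mardia}. We need two lemmas, both proved in the Appendix. Let $\omega(u)=\sqrt{1+u_+}\,e^{-u_+}$, where $u_+=\max\{u,0\}$.

\begin{lemma}\label{lem:few}
The upper bounds of Theorem~\ref{thm:tail} hold for $k=2,3$. For $k=4$, we have $\P(T>t)\lesssim\omega(t)$ for all real $t$.
\end{lemma}

\begin{lemma}\label{lem:anti}
Let $k\ge1$ and $\lambda\in(0,1)$. Then $\E e^{\lambda T}\lesssim\Psi(\lambda)^{k-1}$. Moreover, at least one of the following holds:
\begin{enumerate}
\item[(a)] $\E e^{\lambda T}\lesssim e^{-c\lambda k}\Psi(\lambda)^{k-1}$;
\item[(b)] $\E[e^{\lambda T};T\in I]\lesssim k^{-1/2}\Psi(\lambda)^{k-1}$ for every interval $I$ of length $1/\eps$.
\end{enumerate}
\end{lemma}
With \eqref{eq:fatou}, this also shows $\sup_{n,p}\varphi_{k,n}(\lambda,p)\asymp\Psi(\lambda)^{k-1}$.

We record one local estimate. Suppose $\eps\mu>\eta$ and let $L=\lceil\sqrt{\mu/\eps}\,\rceil$, so that $L\asymp\sqrt{\mu/\eps}\lesssim\mu$. On the block of integers $j\in\lceil\mu\rceil+[0,3L)$ we have $\eps d(j,\mu)\le\eps(j-\mu)^2/(2\mu)\lesssim1$ and $s(j)\asymp\mu^{-1/2}$. By \eqref{eq:Psi} and $\partial_y^2d=1/y$,
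\begin{equation}\label{eq:local}
\begin{gathered}
w_j(\mu)\asymp\mu^{-1/2}\quad\text{and}\quad\P(Y_\mu=j)\gtrsim1/L\quad\text{on the block},\\
d(j-L,\mu)-2d(j,\mu)+d(j+L,\mu)\gtrsim1/\eps\quad\text{on its middle third}.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
\emph{Upper bound.} By Lemma~\ref{lem:few} we may assume $k\ge4$. Merge four cells, leaving a statistic $T'$ on $k-3$ cells. The chain rule and Lemma~\ref{lem:few} give $\P(T>t)\lesssim\E\omega(t-T')$.

Fix $\lambda\in(0,1)$. Let $\kappa(u)=e^{-\eps u/2}$ for $u\ge0$ and $\kappa(u)=e^{\lambda u}$ for $u<0$. Since $\omega(u)e^{\lambda u}\lesssim\eps^{-1/2}\kappa(u)$,
\[
\P(T>t)\lesssim\Psi(\lambda)\,e^{-\lambda t}\,\E[e^{\lambda T'}\kappa(t-T')].
\]
By Lemma~\ref{lem:anti}, the last expectation is $\lesssim\Psi^{k-4}$. In case (a) we gain a further factor $e^{-c\lambda k}$. In case (b) we gain $C/(\lambda\sqrt k)$, because the suprema of $\kappa$ over consecutive intervals of length $1/\eps$ sum to $O(1/\lambda)$. In both cases the expectation is $\lesssim\Psi^{k-4}/(1+\lambda\sqrt k)$.

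\emph{Lower bound, $k\le3$.} Taking $n=1$ and $p_1\uparrow e^{-t}$ gives the lower bound $e^{-t}$. For $k=3$ and $t\ge2$, take $p_1=t/n$ and $p_2=p_3$, and let $n\to\infty$. By the chain rule and Wilks' theorem, $T$ converges in law to $d(N_t,t)$ plus an independent $\gam(1/2,1)$ variable. For $1\le j\le t$ we have $t-d(j,t)=j\log(et/j)\ge1$. The limiting tail is therefore
\[
\gtrsim e^{-t}\sum_{1\le j\le t}\frac{s(j)}{\sqrt{j\log(et/j)}}\gtrsim e^{-t}\sqrt{\log t}.
\]

\emph{Lower bound, $k\ge4$.} Fix $\lambda\in(0,1)$. Give $k-4$ cells probability $\mu_\lambda/n$ each, and split the rest equally among four cells. As $n\to\infty$, $T$ converges in law to a sum of $k-4$ independent copies of $d(N_{\mu_\lambda},\mu_\lambda)$ plus an independent $\gam(3/2,1)$ variable. The tail of the latter is $\gtrsim\omega$. Tilting the Poisson variables gives
\begin{equation}\label{eq:low}
\sup_{n,p}\P(T>t)\gtrsim e^{-\lambda t}\Psi(\lambda)^{k-4}\,\E[\omega(U)e^{\lambda U}],\qquad U=t-\frac1\eps\sum_{i=1}^{k-4}Z_i,
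\end{equation}
where the $Z_i$ are independent copies of $Z=\eps d(Y_{\mu_\lambda},\mu_\lambda)\ge0$.

By \eqref{eq:Psi}, $\E e^{Z/2}=\psi(1-\eps/2,\mu_\lambda)/\Psi(\lambda)\le\sqrt{2e}$. By \eqref{eq:local}, $\Var Z\gtrsim1$. Apply the Berry--Esseen theorem for large $k$ and Chebyshev's inequality for bounded $k$. They give a universal $K\ge1$ such that
\[
\P\Big(-K\le\sum_i(Z_i-\E Z)\le\ell\Big)\gtrsim\min\{1,\ell/\sqrt k\}\qquad\text{for all }\ell\ge K.
\]
Take $t=t_\lambda:=\{(k-4)\E Z+2K\}/\eps$. On the event above, $(2K-\ell)/\eps\le U\le3K/\eps$. Choose $\ell=K$ if $\lambda\ge1/2$, and $\ell=K/\lambda$ otherwise. Either way, $\omega(U)e^{\lambda U}\gtrsim\eps^{-1/2}$ on the event. Thus \eqref{eq:low} gives
\begin{equation}\label{eq:low2}
\sup_{n,p}\P(T>t_\lambda)\gtrsim\frac{e^{-\lambda t_\lambda}\Psi(\lambda)^{k-3}}{1+\lambda\sqrt k}.
\end{equation}
The map $\lambda\mapsto t_\lambda$ is continuous and tends to infinity as $\lambda\to1$. So either the given $t$ equals some $t_\lambda$, and we are done, or $t<t_\lambda$ for all $\lambda$. In the latter case let $\lambda\to0$ in \eqref{eq:low2}. Since $t_\lambda\lesssim k/\eps$, we get $\sup_{n,p}\P(T>t)\gtrsim1$, which suffices.
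\end{proof}

\section{Discussion}
\subsection{Comparison}
Theorem~\ref{thm:closed} is strictly smaller than Agrawal's bound for every $k$ and $\lambda\in(0,1)$, since $e^\lambda<1/(1-\lambda)$. By Wilks' theorem, its exponent $(k-1)/2$ at $\lambda=1$ cannot be lowered.

The upper bound in Theorem~\ref{thm:mgf} never exceeds a constant multiple of \eqref{eq:G}. In the other direction, $\lim_nG_{k,n}$ exceeds it by a factor of at least $c(1-\lambda)^{-(1-\alpha)(k-1)}$, which is exponential in $k$. For small $n$, or for $\lambda$ very near $1$, \eqref{eq:G} can be better by a bounded factor, and one may use the smaller of the two.

\subsection{Combinatorial scaling}
Guo and Richardson \cite[\S4.2]{guo} anticipated bounds of the form $C(k)e^{-t}$, with $C(k)$ finite and free of $n$. Theorem~\ref{thm:tail} shows that these exist only for $k=2$. For $k\ge4$, the Wilks limit already rules them out. For $k=3$ the Wilks limit has tail exactly $e^{-t}$, and the obstruction is a cell with expected count $t$.

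For each fixed $k\ge4$, Theorem~\ref{thm:tail} and \eqref{eq:Psi} give the order $(1+t)^{(k-3)/2}e^{-t}$. So the asymptotic gamma tail is valid for all $n$ and $p$, up to a factor depending only on $k$.

\section{Application}
Corbet's butterfly data, as analyzed in \cite[\S5]{guo}, have $n=2029$ and $k=436$, with one cell standing for all unseen species. A critical value $t$ for $T$ gives the upper confidence limit $1-e^{-t/n}$ for the probability of that empty cell. At level $5\%$, the bound \eqref{eq:G} gives $t=481.2$ and the limit $21.1\%$. The second bound in Corollary~\ref{cor:chernoff}, with $0.581$ in place of $\alpha$, is below $0.05$ at $t=294.4$. This lowers the limit to $13.6\%$.

\section{Conclusion}
A single Poisson function $\psi$ governs the worst case of the multinomial likelihood ratio. It determines the MGF for every $(k,n,\lambda)$ and, for $k\ge4$, the sample-size-free tail, both up to universal constants.

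Some questions remain. For a prescribed $n$ we obtain the optimal Chernoff bound, but we do not determine $\sup_p\P(T>t)$ to within a constant. The constants in Theorem~\ref{thm:tail} are not explicit. We also do not address the stronger one-sided conjecture that \cite{agrawal} proposed as a route to the conjecture proved here.

\appendix
\section{Proofs}
\subsection{Proof of Lemma~\ref{lem:shape}}
Let $m=\eps\mu$ and $\rho(y)=s(y/\eps)/s(y)$. Since $\eps d(j,\mu)=d(\eps j,m)$,
\[
\psi=e^{-m}\sum_{j\ge0}\rho(\eps j)\frac{m^{\eps j}}{\Gamma(\eps j+1)}.
\]
Binet's formula for the digamma function reads $-(\log s)'(y)=\int_0^\infty\beta(u)e^{-yu}\dd u$. Here $\beta(u)=1/u-1/(e^u-1)$ decreases strictly from $1/2$ to $0$. Therefore
\[
\log\rho(y)=-\int_0^\infty(1-e^{-yu})\frac{\beta(\eps u)-\beta(u)}u\dd u.
\]
The measure in this integral is positive, with total mass $\frac12\log(1/\eps)$ by Frullani's formula. So $\rho(y)=\E V^y$, where $-\log V\ge0$ is compound Poisson and $\P(V=1)=\sqrt\eps$.

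For $0<\eps<1$ and $z\ge0$, the Mittag-Leffler function \cite{ml} has the classical representation
\[
\sum_{j\ge0}\frac{z^{\eps j}}{\Gamma(\eps j+1)}=\frac{e^z}\eps-\int_0^\infty e^{-zr}k_\eps(r)\dd r,\qquad k_\eps(r)=\frac{\sin\pi\eps}\pi\,\frac{r^{\eps-1}}{|r^\eps-e^{i\pi\eps}|^2}.
\]
The two terms come from the pole and the branch cut of the Laplace transform $v^{\eps-1}/(v^\eps-1)$. The kernel $k_\eps$ is positive and integrable. Hence
\[
\psi=\frac1\eps\E e^{-m(1-V)}-\E\int_0^\infty e^{-m(1+rV)}k_\eps(r)\dd r,
\]
which tends to $\eps^{-1/2}$ as $m\to\infty$. Differentiating,
\[
e^m\partial_m\psi=-\frac1\eps\E[(1-V)e^{mV}]+\E\int_0^\infty(1+rV)e^{-mrV}k_\eps(r)\dd r.
\]
The right side decreases strictly to $-\infty$. It is positive somewhere, because $\psi(\lambda,0)=1<\eps^{-1/2}$. So $\partial_m\psi$ has exactly one zero, where it changes sign, and it decreases while it is positive. Continuity of $\mu_\lambda$ follows from this strict sign change and the joint continuity of $\partial_\mu\psi$.\qed

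\subsection{Proof of Lemma~\ref{lem:est}}
(i) Suppose $\lambda\le1/2$, so that $\mu\le2\eta$. Since $\psi(1/2,0+)=1$, Jensen's inequality gives, for small $\eta$,
\[
\psi(\lambda,\mu)\le\psi(1/2,\mu)^{2\lambda}\le e^{\lambda/4}\le e^{-\lambda/4}\eps^{-1/2}.
\]
Suppose $\lambda\ge1/2$. From $d(y,m)\ge50y-e^{50}m$ we get
\[
\psi\le\exp(e^{50}\eta)\Big\{1+\sum_{j\ge1}\frac{e^{-50\eps j}}{\sqrt{2\pi j}}\Big\}\le\exp(e^{50}\eta)\{1+0.1\eps^{-1/2}\}.
\]
For small $\eta$ this is at most $0.9\eps^{-1/2}\le e^{-\lambda/10}\eps^{-1/2}$.

(ii) Write $Y=Y_\mu$ and $g(j)=(j+1)w_{j+1}/w_j$. Then $\E g(Y)=M$ and $\E Yg(Y)=\E Y(Y-1)$. In \eqref{eq:Delta} we have $\Delta_0=\log4$. For $z=j+1\ge2$, expanding the integrand gives
\[
\Delta_j\le\frac1z+\frac1{6z(z^2-1)}\le\frac1{z-1/6}\le\log\frac{j+4/3}{j+1/3}.
\]
So $g(j)/(j+\frac13)$ is non-increasing. Chebyshev's association inequality, under the law of $Y$ weighted by $Y+\frac13$, gives
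\[
\E[(Y+\tfrac13)g(Y)]\,(M+\tfrac13)\le\E[(Y+\tfrac13)^2]\,M.
\]
This rearranges to $\Var Y\le M+3M^2$.

For $\mu\le\mu_\lambda$, the function $\partial_\mu\log\psi=\eps(M/\mu-1)$ decreases by Lemma~\ref{lem:shape}. Hence $\eps\Var Y=\mu M'\le M$.

For $\mu\ge\mu_\lambda$, the ratio in \eqref{eq:tilt} is at most $\sqrt e$. Taking $\theta=\pm\sqrt{\eta/(\eps\mu)}$ gives $\E e^{\theta\eps(Y-\mu)}\le e^{3/2}$, and so $\E(Y-\mu)^2\lesssim\mu/\eps$. Since $M\ge\mu_\lambda>\eta/\eps$, we get $(\mu-M)^2\lesssim\mu M$. Thus $\mu\lesssim M$ and $\Var Y\lesssim M/\eps$.\qed

\subsection{The value of $\alpha$}
Differentiating \eqref{eq:ent} for $Z=N_\mu$ and changing variables gives
\[
h'(\mu)=\int_0^\infty e^{-\mu v}\left\{\frac1v-\frac{v\,\mathbf 1\{v<1\}}{(1-v)\log^2(1-v)}\right\}\dd v.
\]
The bracket is negative on $(0,1)$ and positive on $(1,\infty)$, so $e^\mu h'(\mu)$ decreases. Summing the Poisson series for $h(\mu)=\E N_\mu\log N_\mu-\mu\log\mu$ and its derivative gives $h(1.3)=0.5801\ldots$, $h'(1.3)=0.003\ldots$ and $h'(1.4)=-0.004\ldots$. The maximizer therefore lies in $(1.3,1.4)$, and $h(1.3)\le\alpha\le h(1.3)+0.1h'(1.3)<0.581$.

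\subsection{Proof of Lemma~\ref{lem:few}}
Let $t\ge0$. For real $y\in[0,n]$, put $\tau(y)=d(y,np_1)+d(n-y,n-np_1)$. Then $\tau\ge0$, $\tau''(y)\ge1/y$, and
\[
\P(X_1=j)\lesssim e^{-\tau(j)}(1+\min\{j,n-j\})^{-1/2}.
\]
The binomial Chernoff bound gives $\P(\tau(X_1)>t)\le2e^{-t}$, which settles $k=2$.

Let $[a,b]=\{\tau\le t\}$. Comparing $\tau$ with its chord gives, for $y\in[a,b]$,
\begin{align}
t-\tau(y)&\ge\frac{(y-a)(b-y)}{2b},\label{eq:ch1}\\
t-\tau(y)&\ge\frac{y-a}{b}\int_y^b\frac{b-u}u\dd u\ge\frac{y-a}4\log\frac by\qquad\text{if }0<y\le b/2.\label{eq:ch2}
\end{align}
At the midpoint, \eqref{eq:ch1} gives $(b-a)^2\le8bt$. In particular, $a<b/2$ forces $b\le32t$.

\paragraph{A binomial estimate.}
Zubkov and Serov \cite{zs} proved that $\P(X_1>j)\le1-\Phi(\sqrt{2\tau(j)})$ for integers $j\ge np_1$, where $\Phi$ is the normal distribution function. The symmetric bound holds for $j\le np_1$. (Their relevance to this problem was noted in \cite{agrawal}.) Let $J$ be a set of integers on which $\tau>t$, and let $j_\pm$ be its points nearest to $np_1$ on either side, when these exist. Then
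\begin{equation}\label{eq:zs}
\P(X_1\in J)\le\P(X_1\in\{j_-,j_+\})+Ce^{-t}(1+t)^{-1/2}.
\end{equation}

\paragraph{Three cells, first estimate.}
For $j_*\ge0$, let $\mathcal E=\{T>t,\ j_*\le X_1\le X_2\le X_3\}$. Condition on $X_1=j\in[a,b]$ and apply \eqref{eq:zs} to $X_2$ with threshold $t-\tau(j)$. This gives $\P(\mathcal E)\lesssim e^{-t}(1+\Sigma_1+\Sigma_2)$, where
\[
\Sigma_1=\sum_{j\in[a,b],\,j\ge j_*}\frac1{\sqrt{(1+j)(1+t-\tau(j))}},\qquad\Sigma_2=\sum_{x\in\mathcal P}\frac{e^{t-T(x)}}{\sqrt{(1+x_1)(1+x_2)}}.
\]
Here $\mathcal P\subset\mathcal E$ has $x_1\in[a,b]$ and at most two points for each value of $x_1$.

Let $L=\log(2+t/(1+j_*))$, and let $j_0$ be the first index in $\Sigma_1$. By \eqref{eq:ch1}, a term of $\Sigma_1$ with $j\ge b/2$ is $\lesssim\min\{1,((j-a)(b-j))^{-1/2}\}$, and these terms sum to $O(1)$. If there are terms with $j<b/2$, then $b\le32t$, and we use \eqref{eq:ch2}. Those with $j\le2j_0+1$ sum to $O(1)$. Each remaining term is $\lesssim1/(j\sqrt{\log(b/j)})$. Hence $\Sigma_1\lesssim\sqrt L$.

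The same split at $b/2$ gives $\Sigma_2\le2\sum_j(1+j)^{-1}\lesssim L$. Therefore
\begin{equation}\label{eq:three}
\P(\mathcal E)\lesssim e^{-t}\log\left(2+\frac t{1+j_*}\right).
\end{equation}

\paragraph{Four cells.}
By a union bound over the $24$ orderings, it suffices to treat the event $X_1\le X_2\le X_3\le X_4$. Condition on $X_1=j$ and apply \eqref{eq:three} to the other cells with $j_*=j$. The probability in question is
\[
\lesssim e^{-t}\Big\{1+\sum_{j\in[a,b]}\frac{\log(2+t/(1+j))}{\sqrt{1+j}}\Big\}.
\]
The terms with $j\le t$ sum to $O(\sqrt{1+t})$. The others sum to $O(1+\sqrt b-\sqrt a)$, and $\sqrt b-\sqrt a\le\sqrt{8t}$. This settles $k=4$.

\paragraph{Three cells, sharp estimate.}
Take $j_*=0$. We must show $\Sigma_2\lesssim\sqrt L$, and we may assume $L$ is large. Give a point $x$ the weight $\{(1+x_1)(1+x_2)\}^{-1/2}$. It suffices to show, for each $t'$, that the points of $\mathcal P$ with $t'<T\le t'+1$ have total weight $O(\sqrt L)$. Those with $x_1=0$ contribute at most $2$.

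Sort the other points into boxes $(x_1,x_2)\in[A,1.1A)\times[B,1.1B)$, where $1\le A\le B$ are powers of $1.1$. Only $O(L)$ values of $A$ occur, and each box has weight $\lesssim\sqrt{A/B}$. Let
\[
G_1=\left|\log\frac{Ap_3}{np_1}\right|,\qquad G_2=\left|\log\frac{Bp_3}{np_2}\right|.
\]
The boxes with $B>LA$ have total weight $O(\sqrt L)$. So do those with $G_1\le\sqrt L$ or $G_2\le\sqrt L$, since each condition leaves only $O(\sqrt L)$ values of $A$ or of $B$.

Consider any other non-empty box and enlarge it to $[A,1.1A]\times[0.9B,1.2B]$. There $x_3=n-x_1-x_2\in[n/5,n]$, so $\partial_iT=\log\{x_ip_3/(x_3p_i)\}$ has constant sign and size $\asymp G_i$. In the enlarged box, the curve $T=t'$ is thus the graph $x_2=f(x_1)$ of a monotone function with $|f'|\asymp\theta:=G_1/G_2$. Its domain is an interval of length $N\lesssim\min\{A,B/\theta\}$. Implicit differentiation gives
\[
|f''|=\frac{1/x_1+f'^2/x_2+(1+f')^2/x_3}{|\partial_2T|}\asymp\Lambda:=\frac{1/A+\theta^2/B}{G_2}.
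\]
Each point to be counted has $|f(x_1)-x_2|\le1/(4Q)$, for a suitable integer $Q\asymp G_2$.

Van der Corput's second derivative test \cite[Theorem~2.2]{gk} states that
\[
\Big|\sum_je^{2\pi ilf(j)}\Big|\lesssim1+N\sqrt{l\Lambda}+\frac1{\sqrt{l\Lambda}},\qquad l\ge1,
\]
where $j$ runs over the integers in the domain. Majorizing with the Fej\'er kernel of order $Q$, the number of points is therefore
\[
\lesssim1+\frac NQ+N\sqrt{Q\Lambda}+\frac1{\sqrt{Q\Lambda}}\lesssim\frac A{\sqrt L}+\sqrt B.
\]
So the box has weight $\lesssim\sqrt{A/(BL)}+A^{-1/2}$. Summing over $A\le B\le LA$ gives $O(\sqrt L+\log L)$. A union bound over the six orderings settles $k=3$.\qed

\subsection{Proof of Lemma~\ref{lem:anti}}
The case $k=1$ is trivial. Take $\nu=n$ in \eqref{eq:pois}, so that $\mu_i=np_i$. Every count vector has a coordinate $x_i\ge n/k$, and for it $w_{x_i}\le s(x_i)\lesssim\sqrt k\,s(n)$. So for any set $\mathcal A$ of count vectors,
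\begin{equation}\label{eq:crude}
\E[e^{\lambda T};X\in\mathcal A]\lesssim\sqrt k\sum_{i=1}^k\P(Y_{-i}\in\mathcal A_{-i})\prod_{l\ne i}\psi(\lambda,\mu_l),
\end{equation}
where the subscript $-i$ deletes coordinate $i$. Call cell $i$ \emph{large} if $\eps\mu_i>\eta$.

Suppose fewer than $k/2$ cells are large. We apply Lemma~\ref{lem:est}(i) to the others. For $\lambda\le1/2$, \eqref{eq:pois} and $q(n)\le s(n)$ give $\E e^{\lambda T}\le e^{-\lambda k/20}\Psi^k$, and $\Psi\lesssim1$. For $\lambda>1/2$, \eqref{eq:crude} gives $\E e^{\lambda T}\lesssim k^{3/2}e^{-\lambda k/20}\Psi^{k-1}$. In both cases (a) holds, and with it the first claim.

Now suppose at least $k/2$ cells are large. Then $k/n\le2\eps/\eta$, so $\delta\lesssim\eps$. Theorem~\ref{thm:mgf} and \eqref{eq:Psi} give $\E e^{\lambda T}\lesssim\Psi^{k-1}$. In proving (b) we may therefore assume $k$ is large.

Form $\lfloor k/4\rfloor$ disjoint pairs of large cells. For a pair $(i,i')$, let $L\le L'$ be the two lengths in \eqref{eq:local}. Consider the triples
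\[
\{(y-L,\,y'+L),\ (y,\,y'),\ (y+L,\,y'-L)\},
\]
where $y$ and $y'$ range over the middle thirds of the two blocks. These $LL'$ triples are disjoint. Call the pair \emph{active} if $(Y_i,Y_{i'})$ lies in one of them. By \eqref{eq:local} and the convexity of $d$:
\begin{itemize}
\item each pair is active with probability at least $c$;
\item given its triple, each of the three points has probability at least $c$;
\item $d(Y_i,\mu_i)+d(Y_{i'},\mu_{i'})$ takes two values on the triple that differ by at least $c/\eps$.
\end{itemize}
The pairs are independent. By Hoeffding's inequality and \eqref{eq:crude}, the count vectors with fewer than $c'k$ active pairs, for a small universal $c'>0$, contribute $\lesssim k^{3/2}e^{-ck}\Psi^{k-1}$ to $\E e^{\lambda T}$.

For the remaining vectors, condition on the triple of each active pair and on all coordinates outside the active pairs. This determines $S$, and the positions within the triples remain independent. We use the Kolmogorov--Rogozin inequality \cite{rogozin}: if each of $r$ independent variables puts mass at most $1-c$ on every interval of length $\ell$, then their sum puts mass at most $C/\sqrt{cr}$ on every such interval. It shows that $\sum_id(Y_i,\mu_i)\in I$ has conditional probability $\lesssim k^{-1/2}$.

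The law of $X$ tilted by $e^{\lambda T}$ is the law of $(Y_1,\dots,Y_k)$ given $S=n$, and on that event $T=\sum_id(Y_i,\mu_i)$. So the remaining vectors contribute $\lesssim k^{-1/2}\E e^{\lambda T}$ to $\E[e^{\lambda T};T\in I]$. This proves (b).\qed

\end{document}
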